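\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Xbb}{\mathbb{X}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sh}{\widehat{s}}
\newcommand{\kh}{{\widehat{k}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\psh}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\tr}{tr}

\title{Optimal kernel selection by an elementary moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the optimal penalty theorem of Lerasle, Magalh\~aes and Reynaud-Bouret for kernel selection in least-squares density estimation. The only concentration result quoted is Bernstein's inequality for real random variables. The proof needs fewer assumptions, gives a smaller remainder term, and also yields their minimal penalty theorem.
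\end{abstract}

\section{Introduction}

An oracle inequality with leading constant close to $1$ requires precise concentration of the selection criterion. In least-squares density estimation, such inequalities are known for projection estimators chosen by penalization \cite{Ler12} or by cross-validation \cite{AL16}, and for bandwidths chosen by comparison to overfitting \cite{LMR17}. The survey \cite{Arl19} describes the related theory of minimal penalties, which began with Birg\'e and Massart \cite{BM07}.

Lerasle, Magalh\~aes and Reynaud-Bouret \cite[Theorem 3.1]{LMRB16} identified the optimal penalty for a class of kernels that contains projection, weighted projection and Parzen kernels. Theirs is the only proof of this theorem that we know of. It applies twice the exponential inequality for degenerate U-statistics of \cite{GLZ00,HRB03}, which rests on Talagrand's inequality for empirical processes. It also goes through a two-sided bias-variance decomposition of the loss and a separate study of four residual terms.

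The proof given here is based on three observations. First, the remainder term of the theorem leaves room for a crude bound on quadratic forms in the empirical process. This bound can be proved from scratch by counting, and it applies with the same parameters to the criterion and to the loss. Second, one use of the Cauchy--Schwarz inequality does the work of two of the six assumptions of \cite{LMRB16}. Third, a lower bound on the loss is enough, and it may give up half of the squared bias. All fluctuations then have the same order, and they can be absorbed in a single step.

The techniques behind the counting argument are classical. Up to constants, our moment bound \eqref{eq:moment} also follows from decoupling and Proposition 2.4 of Gin\'e, Lata{\l}a and Zinn \cite{GLZ00}. As they do, we pass to a sum of squares by symmetrization and a Khinchine--Bonami inequality \cite{Bon70}; see also \cite{dlPG99} and, for a recent use, \cite{IK25}. We obtain that inequality by the usual count of pairings. In place of decoupling and iterated Rosenthal inequalities, we then use a one-step recursion on moments, an idea borrowed from the work of Janson, Oleszkiewicz and Ruci\'nski on subgraph counts \cite{JOR04}.

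Section~\ref{sec:setting} introduces the framework and the two concentration bounds. The optimal penalty theorem is stated in Section~\ref{sec:opt} and its counterpart for minimal penalties in Section~\ref{sec:min}. All proofs are in Section~\ref{sec:proofs}.

\section{Least-squares selection of a kernel}\label{sec:setting}

\subsection{Setting}

The variables $X,Y,X_1,\dots,X_n$ are independent with law $P$ on $\Xbb$, and $P$ has a bounded density $s$ with respect to a measure $\mu$. We take $\mu$ to be $\sigma$-finite so that Fubini's theorem, also used in \cite{LMRB16}, applies. We write $\norm{\cdot}$ and $\psh{\cdot}{\cdot}$ for the norm and inner product of $L^2(\mu)$, $P_n$ for the empirical measure, and $\nu=P_n-P$. The symbol $\square$ stands for a positive absolute constant, not necessarily the same at each occurrence.

Let $\sK$ be a finite family of symmetric measurable functions $k:\Xbb^2\to\mathbb{R}$, called kernels, with $k(y,\cdot)\in L^2(\mu)$ for every $y$. Put
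\begin{gather*}
\sh_k=\frac1n\sum_{i=1}^nk(X_i,\cdot),\qquad s_k=\E[k(X,\cdot)],\qquad \chi_k(y)=k(y,y),\\
A_k(y,z)=\psh{k(y,\cdot)}{k(z,\cdot)},\qquad \Theta_k(y)=A_k(y,y).
\end{gather*}
Throughout, $\Gamma\ge1$ is a constant such that $|k|\le\Gamma n$ and $\Theta_k\le\Gamma n$ everywhere, for all $k\in\sK$. The loss, the bias and the variance term of $\sh_k$ are
\[
L_k=\norm{s-\sh_k}^2,\qquad b_k=\norm{s-s_k},\qquad V_k=\frac{P\Theta_k}{n}.
\]

\subsection{The penalized criterion}

Given a real function $\pen$ on $\sK$, which may depend on the data, let $\kh$ be any minimizer of
\begin{equation}\label{eq:crit}
\norm{\sh_k}^2-2P_n\sh_k+\pen(k)=L_k-\norm{s}^2-2\nu\sh_k+\pen(k).
\end{equation}
The aim is to compare $L_\kh$ with $\min_kL_k$. Penalties are measured by their distance to $2P\chi_k/n$:
\[
\Delta(k)=\pen(k)-\frac{2P\chi_k}{n}.
\]
For a bounded measurable $f$ on $\Xbb^2$, set $Q(f)=\iint f\,d\nu\,d\nu$. Since $\sh_k-s_k=\int k(y,\cdot)\,d\nu(y)$, the quadratic parts of the criterion and of the loss are both of this form:
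\begin{equation}\label{eq:Q}
\nu(\sh_k-s_k)=Q(k),\qquad \norm{\sh_k-s_k}^2=Q(A_k).
\end{equation}

\subsection{Concentration tools}

Linear terms are handled by Bernstein's inequality \cite[Theorem 2.10]{BLM13}: for bounded measurable $g$ and $x>0$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:bern}
|\nu g|\le\sqrt{\frac{2xP(g^2)}{n}}+\frac{x\norm{g}_\infty}{3n}.
\end{equation}
Quadratic terms are handled by the following bound, proved in Section~\ref{sec:proofQ}.

\begin{proposition}\label{prop:Q}
Let $a,\sigma>0$ and let $f$ be a symmetric measurable function on $\Xbb^2$ such that
\begin{align*}
&\text{\rm(i)}\ \ \sup|f|\le an, &&\text{\rm(ii)}\ \ \sup_y\E[f(y,X)^2]\le a\sigma n,\\
&\text{\rm(iii)}\ \ \E[f(X,Y)^2]\le\sigma^2, &&\text{\rm(iv)}\ \ \E[f(X,X)^2]\le\sigma^2n.
\end{align*}
For every $x\ge1$, with probability at least $1-3e^{-x}$,
\[
\bigl|nQ(f)-\E[f(X,X)]\bigr|\le\square(\sigma x+ax^2).
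\]
\end{proposition}

\section{Optimal penalties}\label{sec:opt}

\subsection{Main assumptions}

Let $\Upsilon$ be a constant such that, for all $k,k'\in\sK$,
\begin{align}
\Gamma(1+\norm{s}_\infty)&\le\Upsilon,\tag{A1}\label{A1}\\
P(\chi_k^2)&\le\Upsilon nP\Theta_k,\tag{A2}\label{A2}\\
\norm{s_k-s_{k'}}_\infty&\le\Upsilon\vee\bigl(\sqrt{\Upsilon n}\,\norm{s_k-s_{k'}}\bigr),\tag{A3}\label{A3}\\
\E[A_k(X,Y)^2]&\le\Upsilon P\Theta_k.\tag{A4}\label{A4}
\end{align}
All four conditions are assumed in \cite[Section 3.1]{LMRB16}, so the examples treated there are covered. That paper also assumes bounds on $\norm{s_k}^2$, on $\sup_y\E[A_k(X,y)^2]$ and on a weak variance, which we do not need.

\subsection{The optimal penalty theorem}

\begin{theorem}\label{thm:opt}
Assume \eqref{A1}--\eqref{A4}, let $x\ge1$ and put $\rho=\Upsilon x^2/n$. With probability at least $1-10|\sK|e^{-x}$, for all $\theta\in(0,1)$ and $k\in\sK$, every minimizer $\kh$ of \eqref{eq:crit} satisfies
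\begin{equation}\label{eq:first}
(1-\theta)L_\kh\le(1+\theta)L_k+\Delta(k)-\Delta(\kh)+\square\frac{\rho}{\theta}.
\end{equation}
Suppose in addition that, for some $C,r\ge0$ and $\delta'\ge\delta>0$, with probability at least $1-Ce^{-x}$,
\begin{equation}\label{eq:condpen}
\forall k\in\sK,\qquad(\delta-1)V_k-\square r\rho\le\Delta(k)\le(\delta'-1)V_k+\square r\rho.
\end{equation}
Then, with probability at least $1-(C+10|\sK|)e^{-x}$, for all $\theta\in(0,1)$,
\begin{equation}\label{eq:second}
\frac{(\delta\wedge1)-2\theta}{(\delta'\vee1)(1+\theta)}\,L_\kh\le\min_{k\in\sK}L_k+\square\Bigl(r+\frac1\theta\Bigr)\rho.
\end{equation}
\end{theorem}

Two comments are in order.
\begin{itemize}
\item This contains \cite[Theorem 3.1]{LMRB16} in full. There the probabilities involve $|\sK|^2$ instead of $|\sK|$, and the factors $1\mp\theta$ in \eqref{eq:first} are $1\mp4\theta$. In \eqref{eq:second}, the term $\theta^{-1}$ is $\theta^{-3}$ and the factor on the left is
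\[
\frac{(\delta\wedge1)-5\theta}{(\delta'\vee1)+(4+\delta')\theta}.
\]
If this number is positive, it is smaller than our factor. If it is not, their inequality is trivial.
\item As in \cite{LMRB16}, the leading constant can be made arbitrarily close to $1$ for the penalty $2P\chi_k/n$ and for its empirical version $2P_n\chi_k/n$. For the latter, \eqref{eq:bern} and \eqref{A2} give \eqref{eq:condpen} with $\delta=1-\theta$, $\delta'=1+\theta$, $r=1/\theta$ and $C=2|\sK|$.
\end{itemize}

The theorem is a deterministic consequence of the first two inequalities below. The third is used only for minimal penalties. Let $s_*$ be an element of $\{s_k:k\in\sK\}$ closest to $s$ in $L^2(\mu)$; it is not random.

\begin{proposition}\label{prop:key}
Assume \eqref{A1}--\eqref{A4}, let $x\ge1$ and put $\rho=\Upsilon x^2/n$. With probability at least $1-10|\sK|e^{-x}$, for all $k\in\sK$ and $\theta\in(0,1)$,
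\begin{align}
\bigl|2\nu(\sh_k-s_*)-2P\chi_k/n\bigr|&\le\theta L_k+\square\rho/\theta,\label{eq:a}\\
V_k&\le(1+\theta)L_k+\square\rho/\theta,\label{eq:b}\\
L_k&\le(1+\theta)V_k+3b_k^2+\square\rho/\theta.\label{eq:c}
\end{align}
\end{proposition}

\section{Minimal penalties}\label{sec:min}

The same estimates show that a penalty below $2P\chi_k/n-V_k$ leads to the selection of a kernel with large variance term.

\begin{theorem}\label{thm:min}
Let $\delta\ge\delta'>0$ and $r\ge0$. On the event of Proposition~\ref{prop:key}, suppose that
\[
\forall k\in\sK,\qquad-(1+\delta)V_k-r\rho\le\Delta(k)\le-(1+\delta')V_k+r\rho.
\]
Then, for all $k\in\sK$ and $\theta\in(0,1)$,
\[
(\delta+2\theta)V_\kh\ge(\delta'-3\theta)V_k-6b_k^2-\square\Bigl(r+\frac1\theta\Bigr)\rho.
\]
\end{theorem}

This gives the asymptotic statement \cite[Theorem 4.3]{LMRB16}. In that statement, $\Upsilon,\delta,\delta'$ are fixed while $\sK$ depends on $n$. With $\ell_n=\log(|\sK|\vee n)$, the condition on the penalty holds with probability $1-O(n^{-2})$ for $x=3\ell_n$ and some $r=O(\ell_n)$. Moreover, there are kernels $k_0,k_1$ with
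\[
\ell_n^3/n\ll b_{k_0}^2+V_{k_0}\ll V_{k_1}\qquad\text{and}\qquad b_{k_1}^2\ll V_{k_1}.
\]
Take $\theta=1/\log n$, so that $(r+1/\theta)\rho=o(V_{k_1})$. With probability $1-O(n^{-2})$, Theorem~\ref{thm:min} gives $V_\kh\ge(\delta'/\delta-o(1))V_{k_1}$. By \eqref{eq:b} and \eqref{eq:c}, we also have $L_\kh\ge(\delta'/\delta-o(1))L_{k_1}\gg L_{k_0}$. These are the two conclusions of that theorem.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:opt}}

Work on the event of Proposition~\ref{prop:key}. Adding to \eqref{eq:crit} the quantity $\norm{s}^2+2\nu s_*$, which does not depend on $k$, we see that $\kh$ minimizes $L_k+\pen(k)-2\nu(\sh_k-s_*)$. By \eqref{eq:a}, this differs from $L_k+\Delta(k)$ by at most $\theta L_k+\square\rho/\theta$. This proves \eqref{eq:first}.

When \eqref{eq:condpen} also holds, \eqref{eq:b} gives
\begin{align*}
\Delta(k)-\Delta(\kh)&\le(\delta'-1)_+V_k+(1-\delta)_+V_\kh+\square r\rho\\
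&\le(1+\theta)\bigl[(\delta'-1)_+L_k+(1-\delta)_+L_\kh\bigr]+\square(\delta'\vee1)(r+1/\theta)\rho.
\end{align*}
Insert this in \eqref{eq:first}. The coefficient of $L_k$ on the right becomes $(\delta'\vee1)(1+\theta)$, and that of $L_\kh$ on the left becomes $1-\theta-(1+\theta)(1-\delta)_+\ge(\delta\wedge1)-2\theta$. Dividing by the former gives \eqref{eq:second}.\qed

\subsection{Proof of Proposition~\ref{prop:key}}

Fix $k$ and define the deterministic quantities
\[
R=V_k+\frac{b_k^2}{2}+\rho,\qquad\sigma=\sqrt{\Upsilon nR},\qquad\varepsilon=\frac{\sigma x}{n}=\sqrt{\rho R}.
\]
Then $\sigma^2\ge\Upsilon P\Theta_k$, $\sigma\ge\Upsilon\ge1$ and $\rho\le\varepsilon$. We show that every fluctuation is at most $\square\varepsilon$.

For $u\in L^2(\mu)$, let $g_u(y)=\psh{k(y,\cdot)}{u}$. The function $G(z,z')=\E[k(X,z)k(X,z')]$ has squared norm $\E[A_k(X,Y)^2]$ in $L^2(\mu\otimes\mu)$. Hence, by the Cauchy--Schwarz inequality and \eqref{A4},
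\begin{equation}\label{eq:weak}
P(g_u^2)=\iint u(z)u(z')G(z,z')\,d\mu(z)\,d\mu(z')\le\sigma\norm{u}^2.
\end{equation}

\paragraph{Quadratic terms.}
Proposition~\ref{prop:Q} applies to $k$ and to $A_k$, with this $\sigma$ and $a=\Upsilon$. Indeed, both functions are bounded by $\Gamma n\le\Upsilon n$, which is (i).
\begin{itemize}
\item For $f=k$, we have $\E[k(y,X)^2]\le\norm{s}_\infty\Theta_k(y)$, which gives (ii) and (iii) by \eqref{A1}. Condition (iv) follows from \eqref{A2}.
\item For $f=A_k$, (ii) follows from \eqref{eq:weak} with $u=k(y,\cdot)$, (iii) from \eqref{A4}, and (iv) from $P(\Theta_k^2)\le\Upsilon nP\Theta_k$.
\end{itemize}
In view of \eqref{eq:Q}, with probability at least $1-6e^{-x}$,
\begin{equation}\label{eq:quad}
\bigl|\nu(\sh_k-s_k)-P\chi_k/n\bigr|\le\square\varepsilon,\qquad\bigl|\norm{\sh_k-s_k}^2-V_k\bigr|\le\square\varepsilon.
\end{equation}

\paragraph{Linear terms.}
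Let $h=s_k-s_*$. By the choice of $s_*$, $\norm{h}^2\le4b_k^2\le8R$. So $P(h^2)\le8\Upsilon R$ by \eqref{A1}, and $\norm{h}_\infty\le3\sigma$ by \eqref{A3}. Next, write $s_k-s=b_ku$ with $\norm{u}\le1$, and let $t=\psh{\sh_k-s_k}{u}=\nu g_u$. We have $P(g_u^2)\le\sigma$ by \eqref{eq:weak}, and $g_u^2\le\Theta_k\le\Upsilon n$. By \eqref{eq:bern}, with probability at least $1-4e^{-x}$,
\begin{equation}\label{eq:lin}
|\nu(s_k-s_*)|\le5\varepsilon,\qquad t^2\le5\varepsilon.
\end{equation}

\paragraph{Conclusion.}
With probability at least $1-10|\sK|e^{-x}$, \eqref{eq:quad} and \eqref{eq:lin} hold for all $k$. On this event, using $2b_kt\ge-b_k^2/2-2t^2$,
\begin{equation}\label{eq:lower}
L_k=\norm{\sh_k-s_k}^2+b_k^2+2b_kt\ge\norm{\sh_k-s_k}^2+\frac{b_k^2}{2}-2t^2\ge R-\square\varepsilon.
\end{equation}
As $\square\varepsilon=\square\sqrt{\rho R}\le R/2+\square\rho$, it follows that $R\le2L_k+\square\rho$. Therefore, for all $\theta\in(0,1)$,
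\begin{equation}\label{eq:absorb}
\square\varepsilon\le\frac{\theta R}{2}+\square\frac\rho\theta\le\theta L_k+\square\frac\rho\theta.
\end{equation}
The first bounds in \eqref{eq:quad} and \eqref{eq:lin}, together with \eqref{eq:absorb}, give \eqref{eq:a}. Since $V_k\le R$, \eqref{eq:lower} and \eqref{eq:absorb} give \eqref{eq:b}. Finally, $2b_kt\le b_k^2+t^2$ yields $L_k\le V_k+2b_k^2+\square\varepsilon$, and the first inequality in \eqref{eq:absorb} gives \eqref{eq:c}.\qed

\subsection{Proof of Proposition~\ref{prop:Q}}\label{sec:proofQ}

Let $m=\E[f(X,Y)]$ and $\bar f(y,z)=f(y,z)-\E[f(y,X)]-\E[f(z,X)]+m$, so that $n^2Q(f)=\sum_{i,j}\bar f(X_i,X_j)$. Separating the diagonal gives
\begin{equation}\label{eq:split}
nQ(f)-\E[f(X,X)]=\frac Un+\nu g-m,
\end{equation}
where $U=\sum_{i\ne j}\bar f(X_i,X_j)$ and $g(y)=f(y,y)-2\E[f(y,X)]$. By (i), (iii) and (iv), we have $|m|\le\sigma$, $|g|\le3an$ and $P(g^2)\le9\sigma^2n$. So \eqref{eq:bern} gives $|\nu g-m|\le\square(\sigma+a)x$ with probability at least $1-2e^{-x}$.

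We claim that, for every even integer $p\ge2$,
\begin{equation}\label{eq:moment}
(\E U^p)^{1/p}\le4np(\sigma+pa).
\end{equation}
Taking $p\in[x,2x]$, Markov's inequality then gives $|U|/n\le8ex(\sigma+2ax)$ with probability at least $1-e^{-x}$. By \eqref{eq:split}, this proves the proposition. It remains to prove \eqref{eq:moment}.

\paragraph{Symmetrization.}
Let $(X_i')$ be an independent copy of the sample and $Z_i=(X_i,X_i')$. Define a symmetric matrix $F$ by $F_{ii}=0$ and, for $i\ne j$,
\[
F_{ij}=f(X_i,X_j)-f(X_i',X_j)-f(X_i,X_j')+f(X_i',X_j').
\]
Then $U=\E[\sum_{i,j}F_{ij}\mid X_1,\dots,X_n]$. Exchanging $X_i$ and $X_i'$ preserves the joint law and changes the sign of row $i$ and column $i$ of $F$. So, if $\xi_1,\dots,\xi_n$ are independent uniform signs, independent of the $Z_i$, Jensen's inequality gives
\[
\E U^p\le\E\Bigl(\sum_{i,j}F_{ij}\Bigr)^p=\E\Bigl(\sum_{i,j}\xi_i\xi_jF_{ij}\Bigr)^p.
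\]

\paragraph{Averaging over the signs.}
Let $M=(|F_{ij}|)_{i,j}$ and $S=\sum_{i,j}F_{ij}^2=\tr M^2$. The last power expands into the terms
\[
\xi_{i_1}\cdots\xi_{i_{2p}}\,F_{i_1i_2}\cdots F_{i_{2p-1}i_{2p}}.
\]
The product of signs has mean zero unless the positions $1,\dots,2p$ can be split into pairs carrying equal indices. Fix one such pairing of the positions. Its equalities link the $p$ factors $F$ into closed cycles, of lengths $\ell_1,\dots,\ell_c$ with sum $p$. The absolute values of the terms satisfying these equalities therefore add up to $\tr M^{\ell_1}\cdots\tr M^{\ell_c}$. This is at most $S^{p/2}$: indeed $\tr M=0$, and $\tr M^\ell\le S^{\ell/2}$ for $\ell\ge2$ because $S$ is the sum of the squared eigenvalues of $M$. There are $1\cdot3\cdots(2p-1)\le p^p$ pairings, so
\begin{equation}\label{eq:khin}
\E U^p\le p^p\,\E S^{p/2}.
\end{equation}

\paragraph{Moments of $S$.}
Let $I\subset\{1,\dots,n\}$, $Z_I=(Z_l)_{l\in I}$ and $i\ne j$. By the triangle inequality in $L^2$ and (i)--(iii), $\E[F_{ij}^2\mid Z_I]$ is at most $16\sigma^2$, $16a\sigma n$ or $16a^2n^2$, according to whether none, one or both of $i,j$ lie in $I$. There are at most $n^2$, $2|I|n$ and $|I|^2$ ordered pairs of these three kinds. Hence
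\[
\E[S\mid Z_I]\le16n^2(\sigma+|I|a)^2.
\]
For an integer $q\ge0$, $S^q$ is a sum of nonnegative products, each depending on at most $2q$ of the $Z_i$. Multiplying each product by $S$ and conditioning on these variables, we get
\[
\E S^{q+1}\le16n^2(\sigma+2qa)^2\,\E S^q.
\]
Applying this for $q=0,\dots,p/2-1$ gives $\E S^{p/2}\le(4n(\sigma+pa))^p$. With \eqref{eq:khin}, this is \eqref{eq:moment}.\qed

\subsection{Proof of Theorem~\ref{thm:min}}

By \eqref{eq:b} and \eqref{eq:c},
\[
(1-\theta)L_\kh\ge(1-2\theta)V_\kh-\square\frac\rho\theta,\qquad(1+\theta)L_k\le(1+3\theta)V_k+6b_k^2+\square\frac\rho\theta.
\]
By assumption, $\Delta(k)-\Delta(\kh)\le(1+\delta)V_\kh-(1+\delta')V_k+2r\rho$. Inserting these three bounds in \eqref{eq:first} gives the result.\qed

\end{document}
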